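\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\fd}{\mathfrak d}
\newcommand{\SU}{\mathrm{SU}(1,1)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Right limits and doubling measures]{Right limits of canonical systems\\ with doubling spectral measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Remling's theorem, put in gauge-independent form by Bessonov, Luki\'c and Yuditskii, says that the right limits of a canonical system are reflectionless on its absolutely continuous spectrum. We show that absolute continuity is not needed. Right limits are reflectionless at Lebesgue almost every point where the local doubling constant of the spectral measure is at most $2$. Their reflection coefficient is less than $1$ at almost every point where this constant is finite. Both thresholds are optimal, and both statements apply to purely singular measures. We also bound the reflection coefficient by the hyperbolic derivative of the Schur function, with the asymptotically sharp constant $e/2$.
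\end{abstract}

\maketitle

\section{Introduction}

The transfer matrices of Schr\"odinger, Dirac and Jacobi operators share a monotonicity property, which we take as the starting point. Our conventions are those of \cite{BLY}. Matrices act on row vectors, $\simeq$ denotes proportionality of nonzero vectors, $j=\diag(-1,1)$, and $\SU=\{U: UjU^*=j,\ \det U=1\}$. A Schur function is an analytic map from $\C_+$ to the closed unit disk. ``Almost every'' always refers to Lebesgue measure.

\begin{definition}
An entire $2\times2$ matrix function $W$ with $\det W=1$ is \emph{$j$-inner} if $WjW^*\le j$ in $\C_+$, with equality on $\R$. A \emph{system} is a family $\cA(z,t)$, $t\ge0$, such that $\cA(z,0)=I$ and $\cA(z,t_1)^{-1}\cA(z,t_2)$ is $j$-inner for $t_1<t_2$.
\end{definition}

This covers canonical systems in every gauge. It also covers Jacobi matrices, since continuity in $t$ is not required. We always assume the limit point case: for $z\in\C_+$ the Weyl disks
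\[
\{w:(w,1)\cA(z,t)j\cA(z,t)^*(w,1)^*\ge0\}
\]
shrink to a point $s(z)$ as $t\to\infty$. We exclude the trivial case in which the Schur function $s$ is a unimodular constant. The \emph{spectral measure} $\mu$ is then defined by
\begin{equation}\label{mu}
c=\frac{1+s}{1-s},\qquad \Re c(z)=\beta\Im z+\frac1\pi\int_\R\frac{\Im z}{|x-z|^2}\,d\mu(x),\qquad \beta\ge0 .
\end{equation}
A point $t$ and a gauge factor $U\in\SU$ determine Schur functions $a$ and $b$, which describe the system to the right and to the left of $t$:
\begin{equation}\label{ab}
(a,1)\simeq(s,1)\cA(\cdot,t)U,\qquad (1,b)\simeq(1,1)\cA(\cdot,t)U .
\end{equation}

\begin{definition}\label{defRL}
A pair $(\sigma_+,\sigma_-)$ is a \emph{right limit} of the system if it is the locally uniform limit of the pairs $(a_n,b_n)$ given by \eqref{ab} for some $t_n\to\infty$ and $U_n\in\SU$. Its \emph{reflection coefficient} is
\[
R(x)=\left|\frac{\sigma_+(x+i0)-\overline{\sigma_-(x+i0)}}{1-\sigma_+(x+i0)\sigma_-(x+i0)}\right|\in[0,1].
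\]
If $\sigma_+\sigma_-\equiv1$, then $\sigma_+=\overline{\sigma_-}$ is a unimodular constant, and we put $R=0$. The right limit is \emph{reflectionless} on a set if $R=0$ a.e.\ on it.
\end{definition}

This includes the right limits of \cite[Lemma 7.2]{BLY}. Indeed, suppose that $\cA(z,t_n)^{-1}\cA(z,t_n+t)$ converges to a two-sided family in the limit point case at $\pm\infty$. Every accumulation point of $a_n(z)$, or of $b_n(z)$, lies in all Weyl disks of the corresponding half of this family, so $(a_n,b_n)$ converges to its pair of Schur functions. Note also that, unless $\sigma_+\sigma_-\equiv1$, the set $\{R<1\}=\{|\sigma_\pm|<1\}$ is the set where the two-sided limit has absolutely continuous spectrum of multiplicity two.

Let $\Sigma_{\rm ac}=\{x:0<d\mu/dx<\infty\}$. Last and Simon \cite{LS} proved that right limits inherit absolutely continuous spectrum on $\Sigma_{\rm ac}$. Remling \cite{Rem11}, building on work of Breimesser and Pearson \cite{BP}, proved that they are reflectionless there. Versions for canonical systems are in \cite{Ach16,Rem15,Rem18}. Bessonov, Luki\'c and Yuditskii \cite{BLY} gave the gauge-independent version and deduced that almost periodic canonical systems are reflectionless on their absolutely continuous spectrum. Matrix-valued versions are treated in \cite{Ach26,CF}. None of these theorems says anything about a singular measure.

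We replace absolute continuity by a doubling condition. Put
\[
\mu(x;r)=\mu\big((x-r,x+r)\big),\qquad \fd(x)=\limsup_{r\downarrow0}\frac{\mu(x;2r)}{\mu(x;r)},
\]
with $\fd(x)=\infty$ outside the support of $\mu$.

\begin{theorem}\label{main}
Let $R$ be the reflection coefficient of any right limit of any system.
\begin{enumerate}[(a)]
\item $R(x)=0$ for a.e.\ $x$ with $\fd(x)\le2$.
\item For each $C<\infty$ there is $\rho(C)<1$, depending only on $C$, such that $R(x)\le\rho(C)$ for a.e.\ $x$ with $\fd(x)\le C$.
\end{enumerate}
\end{theorem}

Since $\fd=2$ on $\Sigma_{\rm ac}$, part (a) contains Remling's theorem, and part (b) extends the Last--Simon theorem. We obtain (a) from a quantitative estimate in terms of the hyperbolic derivative
\[
\cD_s(z)=\frac{2\Im z\,|s'(z)|}{1-|s(z)|^2}=\frac{\Im z\,|c'(z)|}{\Re c(z)}\in[0,1],\qquad
\delta(x)=\limsup_{y\downarrow0}\cD_s(x+iy).
\]
The sets $\{\fd\le2\}$ and $\{\delta=0\}$ agree up to a null set, by Proposition~\ref{compare}.

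\begin{theorem}\label{quant}
There is an absolute constant $K$ such that every right limit of every system satisfies
\[
R(x)\le\frac e2\,\delta(x)+K\delta(x)^2\log^2\frac2{\delta(x)}\qquad\text{for a.e. }x\in\R,
\]
where the right-hand side is $0$ when $\delta(x)=0$.
\end{theorem}

The set $\{\delta=0\}$ can be the whole line while $\Sigma_{\rm ac}$ is null. There are inner functions $\Theta$ in the disk whose hyperbolic derivative tends to zero at the boundary \cite{AAN}, and $s(z)=\Theta(e^{iz})$ is the Schur function of a canonical system by de Branges' theorem \cite{dB}. The set also has a spectral meaning. By the proof of Proposition~\ref{compare} and a theorem of Eichinger, Luki\'c and Woracek \cite{ELW}, it is, up to a null set, the set where the Christoffel--Darboux kernel has sine kernel asymptotics with regularly varying scaling. Thus bulk universality alone forces right limits to be reflectionless.

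To discuss sharpness, put
\[
\Delta(\rho)=\max_{u>0}\frac{2u\rho e^{-u}}{1-\rho^2e^{-2u}},\qquad 0<\rho<1 .
\]
Then $\Delta(\rho)<1$, and $\Delta(\rho)=2\rho/e+O(\rho^3)$ as $\rho\to0$.

\begin{theorem}\label{sharp}
\begin{enumerate}[(a)]
\item For each $\rho\in(0,1)$ there is a canonical system with $\delta(x)\le\Delta(\rho)$ for all $x$ which has a right limit with $R\equiv\rho$.
\item If $\Psi(r)\to\infty$ as $r\downarrow0$, there is a canonical system with $0<\mu(x;2r)\le\Psi(r)\mu(x;r)$ for all $x$ and all small $r$ which has a right limit with $R\equiv1$.
\end{enumerate}
\end{theorem}

So $e/2$ cannot be lowered in Theorem~\ref{quant}, and no unbounded growth of the doubling ratio can be allowed in Theorem~\ref{main}(b). In view of Proposition~\ref{compare}(b), the number $2$ in Theorem~\ref{main}(a) cannot be increased either. We do not determine the exact optimal bound on $R$ for a fixed $\delta\in(0,1)$.

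For recurrent systems, any finite doubling constant is enough.

\begin{corollary}\label{ap}
Suppose that the pair of Schur functions of a two-sided system is a right limit of its own right half. Then the system is reflectionless on $\{\fd<\infty\}$, and this set agrees with $\Sigma_{\rm ac}$ up to a null set.
\end{corollary}

Canonical systems with almost periodic coefficient measures have this recurrence property in both directions \cite[Section 7]{BLY}. Applied to both halves, the corollary therefore contains \cite[Theorem 7.1]{BLY}. We also get extensions of the theorems of Dombrowski \cite{Dom} and Denisov--Rakhmanov \cite{Den} to measures that may be singular.

\begin{corollary}\label{jacobi}
Let $\mu$ be the spectral measure of a bounded half-line Jacobi matrix with off-diagonal entries $\alpha_n>0$ and diagonal entries $\beta_n$.
\begin{enumerate}[(a)]
\item If $\fd<\infty$ on a set of positive Lebesgue measure, then $\inf\alpha_n>0$.
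\item If the essential spectrum is $[-2,2]$ and $\fd\le2$ a.e.\ on $[-2,2]$, then $\alpha_n\to1$ and $\beta_n\to0$.
\end{enumerate}
\end{corollary}

The Breimesser--Pearson argument starts from boundary values of $s$ in the open disk, which are not available here. We work instead on curves in $\C_+$ whose height is the local spectral resolution of the interval $[0,t]$. A minimum principle carries estimates from these curves to the right limit (Section~\ref{smax}); it is a relative of Remling's semicontinuity theorem for reflection coefficients \cite{Rem15}. The estimates on the curves come from rescaling the spectral parameter, a technique we take from work on universality \cite{ELS,ELW}. Section~\ref{sdoub} is in the spirit of the Markov--Stieltjes inequalities and of the zero spacing results for doubling measures in \cite{MT}. In Section~\ref{sarov}, the constant $e/2$ enters as it does in the classical coefficient bound for Bloch functions. The examples in Section~\ref{ssparse} are sparse systems of the kind introduced by Pearson \cite{Pea}.

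\section{Weyl theory for a $j$-inner matrix}\label{sweyl}

This section collects identities from de Branges' theory in the form we need. A \emph{cut} is a triple $(s,W,a)$ in which $W$ is $j$-inner, $s$ and $a$ are Schur functions, $s$ is not a unimodular constant, and $(s,1)W\simeq(a,1)$. We define $c$ and $\mu$ by \eqref{mu}, and speak in the same way of the measure of any analytic function with nonnegative real part.

Write $f^\#(z)=\overline{f(\bar z)}$. Since $W$ takes values in $\SU$ on $\R$, we can define entire functions $E,\tilde E$ and real entire functions $A,B$ by
\[
(1,1)W=(E,E^\#),\qquad(1,-1)W=(\tilde E,-\tilde E^\#),\qquad E=A+iB .
\]
From $\det W=1$ we get $E\tilde E^\#+E^\#\tilde E=2$. Also $|E^\#|\le|E|$ in $\C_+$. Hence $E$ has no zeros in $\C_+\cup\R$, and $b=E^\#/E$ is a Schur function. If $b$ is not constant, then $-B/A=i(1-b)/(1+b)$ maps $\C_+$ to itself, so the zeros of $A$ and $B$ are real, simple and interlacing. The entries of $W$ are of bounded type in both half-planes, and hence of exponential type by Krein's theorem; see \cite{dB,Rem18}. Put
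\[
\tau=\frac{\sqrt{(1-|a|^2)(1-|b|^2)}}{|1-ab|},\qquad\text{so that}\qquad 1-\tau^2=\Big|\frac{a-\bar b}{1-ab}\Big|^2 .
\]

We use three operations on cuts.
\begin{itemize}
\item A change of gauge $W\mapsto WU$, $U\in\SU$, acts on $(A,B)$ by an arbitrary matrix in $\mathrm{SL}(2,\R)$. It acts on $a$ and $\bar b$ by the same automorphism of the disk, so it preserves $\mu$ and $\tau$.
\item For real $\lambda\ne0$, multiply $W$ on the left by the matrix in $\SU$ with eigenvectors $(1,\pm1)$ and eigenvalues $\lambda^{\pm1}$. This replaces $(E,\mu)$ by $(\lambda E,\lambda^{-2}\mu)$ and preserves $a,b$.
\item A substitution $z\mapsto x_0+rz$, with $x_0\in\R$ and $r>0$, replaces $\mu$ by $r^{-1}\mu(x_0+r\,\cdot)$.
\end{itemize}

\begin{lemma}\label{ident}
For every cut, $ab\neq1$ in $\C_+$, and
\begin{equation}\label{psi}
cE^\#+\tilde E^\#=2\psi,\qquad cE-\tilde E=2a\psi,\qquad\text{where }\psi=\frac1{E-aE^\#}.
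\end{equation}
The functions
\[
g_A=\frac{(1+a)(1+b)}{2(1-ab)},\qquad g_B=\frac{(1-a)(1-b)}{2(1-ab)},\qquad g_A+g_B=\frac{1+ab}{1-ab}
\]
have nonnegative real parts, and their measures are $A^2\mu$, $B^2\mu$ and $|E|^2\mu$.
\end{lemma}

\begin{proof}
Since $(s,1)\simeq c(1,1)-(1,-1)$, we have $cE-\tilde E=a(cE^\#+\tilde E^\#)$. Together with $E(cE^\#+\tilde E^\#)-E^\#(cE-\tilde E)=2$, this gives $ab\ne1$ and \eqref{psi}. The function $g_A$ is either zero or the reciprocal of $\frac{1-a}{1+a}+\frac{1-b}{1+b}$, so $\Re g_A\ge0$. Adding the identities \eqref{psi} and multiplying by $A/2$ gives
\begin{equation}\label{gA}
g_A=A^2c-\tfrac12A(\tilde E-\tilde E^\#).
\end{equation}
The last term is entire and purely imaginary on $\R$. By Stieltjes inversion the measure of $g_A$ is $A^2\mu$. The gauge factor $\diag(-i,i)$ turns $(A,a,b)$ into $(B,-a,-b)$, which gives the claim for $g_B$.
\end{proof}

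\begin{lemma}\label{twozeros}
If $u<v$ are real zeros of $A$, then
\begin{equation}\label{gap}
\int_{\R\setminus[u,v]}\frac{A^2\,d\mu}{(x-u)(x-v)}\le\int_{(u,v)}\frac{A^2\,d\mu}{(x-u)(v-x)} .
\end{equation}
If moreover $u,v\in[-3,3]$, then $\Re g_A(i)\le7\mu(0;3)\max_{[-3,3]}|A'|^2$. The same statements hold for $B$.
\end{lemma}

\begin{proof}
By \eqref{gA} and the bound $c(x+iy)=O(1/y)$, the function $g_A$ has vertical limit $0$ at $u$ and at $v$. Subtracting the Herglotz representations at these points gives
\[
\pi\beta_A+\int_\R\frac{A^2\,d\mu}{(x-u)(x-v)}=0,
\]
where $\beta_A\ge0$ is the coefficient of $\Im z$ in $\Re g_A$. This proves \eqref{gap}, even with $\pi\beta_A$ added on the left. If $u,v\in[-3,3]$, then $(x-u)(x-v)\le10(1+x^2)$ and $(x-u)(v-x)\le9$. So $\pi\Re g_A(i)$ is at most $19$ times the right-hand side of \eqref{gap}. Finally, $A^2\le(x-u)(v-x)\max_{[u,v]}|A'|^2$ on $[u,v]$.
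\end{proof}

\section{Doubling constants and hyperbolic derivatives}

\begin{proposition}\label{compare}
\begin{enumerate}[(a)]
\item If $\cD_s(x+iy)\le\delta<1$ and $r=2y/\sqrt{1-\delta}$, then $0<\mu(x;2r)\le68(1-\delta)^{-2}\mu(x;r)$.
\item For each $\epsilon>0$ there is $\eta>0$, independent of $s$, such that $\delta(x)<\eta$ implies $\fd(x)\le2+\epsilon$.
\item $\delta(x)=0$ for a.e.\ $x$ with $\fd(x)\le2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $x=0$, and put $f(y)=\Re c(iy)/y$ and $L=2/\sqrt{1-\delta}$. Then
\[
\frac1\pi\int\frac{2y^2\,d\mu(u)}{(u^2+y^2)^2}=-yf'(y)=f(y)-\partial_y\Re c(iy)\ge(1-\delta)f(y).
\]
The region $|u|\ge Ly$ contributes at most $2L^{-2}f(y)=(1-\delta)f(y)/2$. Hence $\mu(0;Ly)\ge\pi(1-\delta)y^2f(y)/4$. On the other hand, $\mu(0;2Ly)\le\pi(1+4L^2)y^2f(y)$.

(b) If this fails, rescaling produces functions $c_n$ with positive real part and $c_n(i)=1$, whose hyperbolic derivatives are at most $1/n$ on $[i,2i]$, and whose measures satisfy $\mu_n(0;2)>(2+\epsilon)\mu_n(0;1)$. But then $c_n\to1$, so $\mu_n$ tends vaguely to Lebesgue measure, a contradiction.

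(c) Let $G_{k,m}$ be the set of $x$ such that $0<\mu(x;2r)\le(2+1/k)\mu(x;r)$ for all $r\le1/m$. Almost every $x$ with $\fd(x)\le2$ has the following property: for each $k$, it belongs to some $G_{k,m}$ and is a density point of it. Fix such an $x$. The case $k=2$ gives $r_0>0$ such that
\begin{equation}\label{growth}
\mu(x;r')\le3(r'/r)^{3/2}\mu(x;r),\qquad r\le r'\le r_0 .
\end{equation}
So any sequence $y_n\downarrow0$ has a subsequence along which $\mu(x+y_n\,\cdot)/\mu(x;y_n)$ converges vaguely to a measure $\nu\ne0$. By the density property,
\[
\nu\big((u-2r,u+2r)\big)\le2\nu\big([u-r,u+r]\big)\qquad\text{for all }u\in\R,\ r>0 .
\]
The convolution $p$ of $\nu$ with a nonnegative test function satisfies the same inequality. Taylor expansion at $r=0$ gives $p''\le0$. A nonnegative concave function on $\R$ is constant, so $\nu$ is a multiple of Lebesgue measure.

Consider the harmonic functions $y_n\Re c(x+y_n\zeta)/\mu(x;y_n)$. By \eqref{growth}, the linear term in \eqref{mu} and the part of $\mu$ outside $(x-r_0,x+r_0)$ contribute $O(y_n^{1/2})$, and the remaining Poisson integrals have uniformly small tails. These functions therefore converge locally uniformly to the Poisson integral of $\nu$, a positive constant. Since $|c'|=|\nabla\Re c|$, we get $\cD_s(x+iy_n)\to0$.
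\end{proof}

\section{A minimum principle for right limits}\label{smax}

In Sections \ref{smax}--\ref{sarov} we fix a system and a right limit, with $t_n,U_n,a_n,b_n$ as in Definition~\ref{defRL}. We may assume $\sigma_+\sigma_-\not\equiv1$, so that $\sigma_+\sigma_-\ne1$ everywhere in $\C_+$. Let $\tau_n$ be the function $\tau$ of the cut $(s,\cA(\cdot,t_n)U_n,a_n)$.

For a compact set $F\subset\R$, let $\omega(z)$ be its harmonic measure in $\C_+$, and put $\Gamma=\{z\in\C_+:\omega(z)\ge1/2\}$. The set $\Gamma$ lies in the closed half-disk whose diameter is the convex hull of $F$, and
\begin{equation}\label{cone}
\dist(\Re z,F)\le\Im z,\qquad z\in\Gamma .
\end{equation}

\begin{lemma}\label{minprin}
Let $0<\tau_0\le1$. Suppose that for large $n$ there are continuous functions $h_n:\Gamma\to\R$ with the following properties, where (ii) and (iii) are required along every subsequence:
\begin{enumerate}[(i)]
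\item for each $n$ there is $y_n>0$ such that $h_n(z)<1$ whenever $\Im z<y_n$;
\item if $h_n(z_n)\le1$, then $\Im z_n\to0$;
\item if $h_n(z_n)=1$, then $\liminf\tau_n(z_n)\ge\tau_0$.
\end{enumerate}
Then $R^2\le1-\tau_0^2$ a.e.\ on $F$.
\end{lemma}

\begin{proof}
We first show that $\tau$ is superharmonic for every cut. If $a$ or $b$ is a unimodular constant, then $\tau=0$. Otherwise put $v=-2\log\tau$, $p=|a'|/(1-|a|^2)$ and $q=|b'|/(1-|b|^2)$. Then $\partial\bar\partial v=p^2+q^2$ and
\[
\partial v=\frac{\bar a-b}{1-ab}\,\frac{a'}{1-|a|^2}+\frac{\bar b-a}{1-ab}\,\frac{b'}{1-|b|^2},
\]
so $|\partial v|\le p+q$. Hence $\partial\bar\partial\tau=\tau\big(\frac14|\partial v|^2-\frac12\partial\bar\partial v\big)\le0$.

By (i), the open set $\Omega_n=\{\omega>1/2,\ h_n>1\}$ has compact closure in $\C_+$. On its boundary, $\omega=1/2$ or $h_n=1$. Let $0<\tau_1<\tau_0$. By (iii), for large $n$ the inequality $\tau_n\ge\tau_1(2\omega-1)$ holds on $\partial\Omega_n$, and hence in $\Omega_n$. By (ii), each $z$ with $\omega(z)>1/2$ lies in $\Omega_n$ for large $n$. For such $z$ we obtain
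\[
\frac{\sqrt{(1-|\sigma_+(z)|^2)(1-|\sigma_-(z)|^2)}}{|1-\sigma_+(z)\sigma_-(z)|}\ge\tau_0(2\omega(z)-1).
\]
Since $\omega(x+i0)=1$ for a.e.\ $x\in F$, the lemma follows.
\end{proof}

Call a compact set $F\subset G$ a \emph{set of uniform density} for a measurable set $G$ if $|(x-r,x+r)\setminus G|/r\to0$ as $r\downarrow0$, uniformly in $x\in F$. By the theorems of Lebesgue and Egorov, countably many such sets cover almost all of $G$.

\section{Last--Simon theorem for doubling measures}\label{sdoub}

A \emph{gap} of $A$ is a component of $\{x\in\R:A(x)\ne0\}$. The next lemma bounds $\tau$ from below near a gap that is not much shorter than the gaps around it.

\begin{lemma}\label{local}
For each $C$ there are $L<\infty$ and $\tau_0>0$ with the following property. Suppose that a cut and a point $\zeta\in\C_+$ satisfy:
\begin{enumerate}[(1)]
\item $0<\mu(u;2r)\le C\mu(u;r)$ for $|u|\le L$ and $1/L\le r\le L$;
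\item $J=(-\frac12,\frac12)$ is a gap of $A$ with $\dist(\zeta,J)=1$, and every gap $J'$ meeting $[-3,3]$ has $|J'|\le\dist(\zeta,J')$.
\end{enumerate}
Then $\tau(\zeta)\ge\tau_0$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence of cuts and points satisfying (1) and (2), with $L\to\infty$ and $\tau(\zeta)\to0$. We suppress the index, write $O(1)$ for quantities bounded along the sequence, and pass to subsequences freely. By (1),
\begin{equation}\label{comparable}
\mu(Y)/\mu(Y')=O(1)\qquad\text{for any fixed bounded open intervals }Y,Y' .
\end{equation}
Since $A$ has isolated zeros, $b$ is not constant. A change of gauge of the form $(A,B)\mapsto(\lambda A,\lambda^{-1}B+\lambda'A)$ keeps the gaps and lets us assume $-B(\zeta)/A(\zeta)=i$, that is, $b(\zeta)=0$. Using the second operation of Section~\ref{sweyl}, we also assume $A(0)=1$.

\emph{Step 1: the functions $A$ are locally bounded.} By Hadamard's theorem,
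\[
A(z)=e^{A'(0)z}\prod_{A(u)=0}(1-z/u)e^{z/u}.
\]
Since $|(1-w)e^w|\le e^{|w|^2/2}$, it suffices to prove
\begin{equation}\label{had}
|A'(0)|+\sum_{A(u)=0}u^{-2}=O(1).
\end{equation}
Suppose $A'(0)\le0$; otherwise argue symmetrically with the gap to the left of $J$. Let $(u_1,u_2)$ be the gap to the right of $J$. Then $u_1=\frac12$, and $u_2\le\frac52$ by (2). On $[0,u_2]$ define
\[
f(x)=\log\Big|\frac{A(x)}{(x-u_1)(x-u_2)}\Big|-4x .
\]
We have $f''(x)=-\sum_{u\ne u_1,u_2}(x-u)^{-2}$ and $f'(0)=A'(0)+u_1^{-1}+u_2^{-1}-4\le A'(0)$. So $f$ is concave and decreasing. Apply \eqref{gap} to $u_1,u_2$, keeping only the interval $(0,\frac14)$ on the left:
\[
\tfrac1{16}e^{2f(1/4)}\mu\big((0,\tfrac14)\big)\le e^{2f(1/2)+20}\mu\big((\tfrac12,\tfrac52)\big).
\]
By \eqref{comparable} and concavity, $-f'(\frac14)\le4\big(f(\frac14)-f(\frac12)\big)=O(1)$. All zeros satisfy $|u|\ge\frac12$, so
\[
-f'(\tfrac14)=-f'(0)-\int_0^{1/4}f''\ge|A'(0)|+\frac19\sum_{u\ne u_1,u_2}u^{-2}.
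\]
This proves \eqref{had}.

\emph{Step 2: $\zeta$ stays in a compact subset of $\C_+$.} Write $\zeta=x+iy$, so that $|x|\le\frac32$ and $y\le1$. For $y\le r\le\frac12$, a gap containing $x+r$ has length at most $r+y\le2r$, by (2). Hence $[x+r,x+3r]$ contains a zero of $A$. For $r=4^ky$ these intervals are disjoint. By \eqref{had}, $A$ has $O(1)$ zeros in $[-3,3]$. So $y$ is bounded below.

\emph{Step 3: the functions $E$ converge.} By Step 2 and the normalization $-B(\zeta)/A(\zeta)=i$, we have $|B(z)/A(z)|\le O(1)(1+|z|^2)/|\Im z|$. On a circle $|z|=M$ we have $|z^2-M^2|=2M|\Im z|$, so $(z^2-M^2)B(z)=O(1)$ there. By the maximum principle, the functions $B$ are locally bounded. We may thus assume that $E\to E_\infty\not\equiv0$ locally uniformly in $\C$ and that $\zeta\to\zeta_\infty\in\C_+$. Then $b\to E_\infty^\#/E_\infty$ in $\C_+$, and this limit vanishes at $\zeta_\infty$.

\emph{Step 4: conclusion.} By interlacing, $A$ and $B$ each have two zeros in $[-3,3]$. Harnack's inequality and Lemma~\ref{twozeros} give
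\[
1=\Re(g_A+g_B)(\zeta)\le O(1)\,\mu(0;3).
\]
So by \eqref{comparable}, $\mu(Y)$ is bounded below for each fixed open interval $Y$.

On the other hand, $1-|a(\zeta)|^2=\tau(\zeta)^2\to0$, so we may assume that $a$ tends to a unimodular constant $\alpha$. Then
\[
g_A+g_B\to\frac{E_\infty+\alpha E_\infty^\#}{E_\infty-\alpha E_\infty^\#}.
\]
The limit is meromorphic in $\C$ and purely imaginary on $\R$, so its measure is carried by its poles. Choose a bounded open interval $Y$ whose closure contains no pole and no zero of $E_\infty$. By Lemma~\ref{ident}, $\int_Y|E|^2d\mu\to0$. Hence $\mu(Y)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Take $L,\tau_0$ from Lemma~\ref{local} for the constant $(C+1)^3$. Fix $m$, and let $G$ be the set of $x$ such that $0<\mu(x;2r)\le(C+1)\mu(x;r)$ for all $r\le1/m$. It suffices to prove $R^2\le1-\tau_0^2$ a.e.\ on each set $F$ of uniform density for $G$. Choose $r_0$ such that
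\begin{equation}\label{dens}
|(x-r,x+r)\setminus G|\le r/10,\qquad x\in F,\ r\le r_0 .
\end{equation}
Subdividing $F$, we may assume that its diameter is at most $r_0/10$. Let $Y$ be the open interval of length $r_0$ concentric with the convex hull of $F$. By \eqref{dens}, $Y$ contains points of $G$ strictly on either side of this hull.

Let $A_n$ be the function $A$ of the matrix $\cA(\cdot,t_n)U_n$. We claim that every open interval meeting $G$ contains a zero of $A_n$ for large $n$. Indeed, for large $n$ this matrix forms a cut with $a=-1$, and the Schur functions of these cuts tend to $s$ because the Weyl disks shrink. Their measures therefore tend vaguely to $\mu$. By Lemma~\ref{ident} they are carried by the zeros of $A_n\not\equiv0$, since $g_A=0$. As $G$ lies in the support of $\mu$, the claim follows.

In particular, for large $n$ all gaps of $A_n$ that meet a fixed small neighborhood of the hull of $F$ lie in $Y$. Define
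\[
h_n(z)=\min\Big\{\frac{\dist(z,J)}{|J|}:\ J\subset Y\text{ is a gap of }A_n\Big\}.
\]
We check the conditions of Lemma~\ref{minprin}. There are finitely many such gaps, and for $z\in\Gamma$ the point $\Re z$ lies in the closure of one of them. This gives (i).

Suppose $h_n(z_n)\le1$, and let $J_n$ be a minimizing gap. Then $\Im z_n\le|J_n|$, and by \eqref{cone} there are $x_n\in F$ with $\dist(x_n,J_n)\le3|J_n|$. Suppose $|J_n|\not\to0$. Along a subsequence, $x_n\to x\in F$ and $J_n$ tends to a nonempty open interval $J\subset Y$, which misses $G$ by the claim. Then $J\subset(x-r,x+r)$ with $r=\min(4|J|,r_0)$, contradicting \eqref{dens}. So $|J_n|\to0$, and (ii) holds.

Suppose finally that $h_n(z_n)=1$. Make the affine substitution that takes $J_n$ to $(-\frac12,\frac12)$. Since $|J_n|\to0$, hypothesis (2) of Lemma~\ref{local} holds at the image of $z_n$ for large $n$. By uniform density, for large $n$ every $u\in[-L,L]$ is within $1/(2L)$ of a point $u'$ of the image of $G$. For $1/L\le r\le L$ the rescaled measure then satisfies
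\[
\mu(u;2r)\le\mu(u';4r)\le(C+1)^3\mu(u';r/2)\le(C+1)^3\mu(u;r),
\]
and these numbers are positive. So (1) holds as well, and Lemma~\ref{local} gives (iii).
\end{proof}

\section{Arov gauge and a quantitative Remling theorem}\label{sarov}

We use the following published results.
\begin{itemize}
\item Every $j$-inner matrix is, up to a gauge factor, the transfer matrix of a canonical system on a finite interval \cite{Pot}.
\item Every Schur function belongs to a half-line canonical system in the limit point case, unique up to gauge and reparametrization \cite{dB}; see also \cite[Theorem 1.13]{BLY}.
\item Every canonical system has a unique gauge, the Arov gauge, in which the transfer matrix at $z=i$ is lower triangular with positive diagonal $(e^\ell,e^{-\ell})$. With $\ell$ as the variable, the coefficient matrix of the system has norm at most $2|z|+1$. The limit point case holds exactly when $\ell$ is unbounded \cite[Propositions 1.4, 1.8 and Theorem 1.7]{BLY}.
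\end{itemize}

\begin{lemma}\label{arov}
Let $N\ge1$. For each Schur function $s$ with $s(i)=0$ there is exactly one cut $(s,W,a)$ such that $W(i)$ is lower triangular with diagonal $(e^N,e^{-N})$. The number
\[
\rho_N[s]=\left|\frac{a(i)-\overline{b(i)}}{1-a(i)b(i)}\right|
\]
is continuous in $s$ with respect to locally uniform convergence.
\end{lemma}

\begin{proof}
For existence, cut the canonical system of $s$ at $\ell=N$. Given any such cut, continue the canonical system of $W$ by that of $a$, both in Arov gauge. The result is a canonical system in Arov gauge with Schur function $s$, so $W$ and $a$ are unique. The admissible matrices satisfy $\|W(z)\|\le e^{N(2|z|+1)}$ and so form a compact family. Limits of cuts of this kind are again such cuts. By uniqueness, $(W,a)$ is continuous in $s$. Finally, $s(i)=0$ gives
\begin{equation}\label{Ei}
E(i)=e^N+a(i)e^{-N},\qquad E^\#(i)=e^{-N},
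\end{equation}
so $|b(i)|<1/2$, and $\rho_N$ is continuous.
\end{proof}

\begin{lemma}\label{model}
There are absolute constants $\delta_0>0$ and $K$ such that, if $0<\delta\le\delta_0$, $N=1/\delta$, $s(i)=0$ and $\cD_s\le\delta$ in $\C_+$, then
\[
\rho_N[s]\le\frac e2\,\delta+K\delta^2\log^2\frac1\delta .
\]
\end{lemma}

\begin{proof}
All implied constants below are absolute. Since $\cD_{rs}\le\cD_s$ for $0<r<1$, Lemma~\ref{arov} lets us assume $\|s\|_\infty<1$. Then $c$ and $1/c$ are bounded and their real parts are bounded below. In particular $d\mu=w\,dx$ with $w=\Re c$. Put
\[
P(x)=\frac1{\pi(1+x^2)},\qquad d\lambda=wP\,dx .
\]
Since $c(i)=1$, $\lambda$ is a probability measure. Change the gauge so that $b(i)=0$ and $E(i)>0$, and write $\alpha=a(i)$. Then $\rho_N[s]=|\alpha|$. The quantity $|E|^2-|E^\#|^2$ is gauge invariant, so \eqref{Ei} gives $|\log E(i)-N|\le1$.

Let $\Lambda$ be the exponential type of $E$. The function $E$ is entire, of bounded type and zero-free in $\C_+$, and $|E^\#|\le|E|$ there. Hence $e^{i\Lambda z}E$ is outer in $\C_+$. Put $\kappa=e^\Lambda/E(i)$, so that
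\begin{equation}\label{kappa}
\log\frac1\kappa=\int\log|E|\,P\,dx .
\end{equation}

\emph{Step 1: reduction to a Fourier coefficient.} By Lemma~\ref{ident}, $E\in L^2(P\,dx)$. The same lemma applied to the cut $(-s,\diag(i,-i)W,a)$, in which $E,c$ become $i\tilde E,1/c$, gives $\tilde E\in L^2(P\,dx)$. By \eqref{psi}, $\psi\in L^2(P\,dx)$. Let $H^2$ denote the Hardy space of the disk, transplanted to $\C_+$. The function $e^{-i\Lambda z}\psi=1/\big(e^{i\Lambda z}E(1-ab)\big)$ is outer, so it belongs to $H^2$.

Let $f\in L^2(P\,dx)$ be entire of exponential type at most $\Lambda$. Then $e^{i\Lambda z}f$ and $e^{i\Lambda z}f^\#$ lie in $H^2$, so Poisson's formula applies to $f\psi$ and $f^\#a\psi$. On $\R$, \eqref{psi} gives $w\bar E=\psi+\overline{a\psi}$. Therefore
\[
\int f\bar E\,d\lambda=\frac{f(i)+\bar\alpha f(-i)}{E(i)} .
\]
Put $E_0(z)=e^{-i\Lambda z}$, and take $f=E,\ E^\#,\ E_0,\ E_0^\#$. Since $E(-i)=0$, we get
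\begin{gather*}
\int|E|^2d\lambda=1,\qquad\int E^2d\lambda=\alpha,\\
\int E\bar E_0\,d\lambda=\kappa(1+\alpha e^{-2\Lambda}),\qquad\int EE_0\,d\lambda=\kappa(\alpha+e^{-2\Lambda}).
\end{gather*}
The Cauchy--Schwarz inequality gives $\kappa(1-e^{-2\Lambda})\le1$, so $\Lambda\le N+2\le2N$. Expanding the inequality $\big|\int(E-E_0)^2d\lambda\big|\le\int|E-E_0|^2d\lambda$ gives
\begin{equation}\label{key}
|2\kappa-1|\,|\alpha|\le|X|+2(1-\kappa)+4\kappa e^{-2\Lambda},\qquad X=\int e^{-2i\Lambda x}\,d\lambda .
\end{equation}

\emph{Step 2: $\kappa$ is close to $1$.} The map $c$ is $\delta$-Lipschitz for the hyperbolic metrics $|dz|/\Im z$ and $|dc|/\Re c$. Consequently, for $0<\eta\le1$ and real $x,u$,
\begin{gather}
\Big|\log\frac{\Re c(x+\eta u+i\eta)}{\Re c(x+i\eta)}\Big|\le2\delta\log(1+|u|),\label{lip1}\\
|\log\Re c(x+i\eta)|\le\delta M,\qquad|c(x+i\eta)-1|\le e^{\delta M}-1,\label{lip2}
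\end{gather}
where $M=\log(1/\eta)+2\log(1+|x|)$.

Fix a real even $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-4,4]$. Let $\varphi$ have Fourier transform $\chi(\xi/N)$, and put $\tilde w=\varphi*w$. Since $E(-i)=0$, the integrable function $|E|^2P$ extends to an entire function of type at most $2\Lambda\le4N$. Convolution with $\varphi$ therefore leaves it unchanged, and
\begin{equation}\label{same}
\int|E|^2\tilde wP\,dx=\int|E|^2d\lambda=1 .
\end{equation}
The Fourier transform of $\varphi*P-P$ is $(\chi(\xi/N)-1)e^{-|\xi|}$. It and its second derivative have $L^1$ norm $O(e^{-4N})$. Hence $|\varphi*P-P|\le O(e^{-4N})P$, and
\begin{equation}\label{mass}
\int\tilde wP\,dx=1+O(e^{-4N}).
\end{equation}
Let $k$ have Fourier transform $e^{|\xi|}\chi(\xi)$. Then $\int k=1$, $k(u)=O\big((1+u^2)^{-1}\big)$, and
\[
\tilde w(x)=\int k(u)\Re c(x-\delta u+i\delta)\,du=(1+O(\delta))\Re c(x+i\delta)
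\]
by \eqref{lip1}. So $\tilde w>0$ if $\delta_0$ is small, and \eqref{lip2} gives
\[
\log\tilde w(x)=O\Big(\delta\log\frac{1+|x|}\delta\Big),\qquad\tilde w(x)=O\big((1+|x|)^{2\delta}\big).
\]
Now use \eqref{kappa}, Jensen's inequality with \eqref{same}, then \eqref{mass} and the inequality $v-1-\log v\le\max(1,v)\log^2v$:
\[
2\log\frac1\kappa\le-\int\log\tilde w\,P\,dx=\int(\tilde w-1-\log\tilde w)P\,dx+O(e^{-4N})=O\Big(\delta^2\log^2\frac1\delta\Big).
\]
Thus $\kappa\ge1-O(\delta^2\log^2\frac1\delta)$. It follows that $|\Lambda-N|\le2$ and $\kappa\le2$.

\emph{Step 3: the Fourier coefficient.} By Poisson's formula, the integrals of $e^{-2i\Lambda x}P$ and $e^{-2i\Lambda x}\bar cP$ both equal $e^{-2\Lambda}$. Hence
\[
X=e^{-2\Lambda}+\frac12\int_\R e^{-2i\Lambda x}P\,(c-1)\,dx .
\]
Move the contour to the line $\Im z=\eta=1/(2\Lambda)$ and integrate by parts:
\[
X-e^{-2\Lambda}=\frac1{4i\Lambda}\int_{\R+i\eta}e^{-2i\Lambda z}\big(Pc'+P'(c-1)\big)\,dz .
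\]
On this line $|e^{-2i\Lambda z}|=e$ and $|c'|\le2\Lambda\delta\Re c$. Also $|P(x+i\eta)|\le(1+O(\delta))P(x)$ and $P'(x+i\eta)=O(P(x))$. Moreover,
\[
\int\Re c(x+i\eta)P(x)\,dx=\Re c(i+i\eta)\le1+\eta,
\]
and $\int|c(x+i\eta)-1|P(x)\,dx=O(\delta\log\frac1\delta)$ by \eqref{lip2}. Therefore $|X|\le\frac e2\delta+O(\delta^2\log\frac1\delta)$. Inserting this and Step 2 in \eqref{key} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quant}]
Decrease $\delta_0$ so that the bound in Lemma~\ref{model} is less than $1$. Fix $0<\delta\le\delta_0$, $N=1/\delta$ and $y_0>0$. Let
\[
G=\{x:\cD_s(x+iy)\le\delta\text{ for }0<y\le y_0\},
\]
and let $F$ be a set of uniform density for $G$. We show that $R$ obeys the bound of Lemma~\ref{model} a.e.\ on $F$. Letting $\delta$ and $y_0$ run through the rationals then proves the theorem on $\{\delta(x)<\delta_0\}$. Elsewhere it holds after increasing $K$, since $R\le1$.

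For $z\in\C_+$ choose $V_z\in\SU$ with rows proportional to $(1,\overline{s(z)})$ and $(s(z),1)$. After multiplying it on the left by a diagonal element of $\SU$, we also have $(1,1)V_z\simeq(1,1)$. A gauge factor makes $V_z\cA(z,t)$ lower triangular with diagonal $(e^{N_t(z)},e^{-N_t(z)})$. Computing the $j$-form of the first row gives
\begin{equation}\label{Nt}
e^{2N_t(z)}=1+\frac{(1,\overline{s(z)})\big(j-\cA(z,t)j\cA(z,t)^*\big)(1,\overline{s(z)})^*}{1-|s(z)|^2}.
\end{equation}
We apply Lemma~\ref{minprin} with $h_n=N_{t_n}/N$.

For fixed $t$, the numerator in \eqref{Nt} is $O(\Im z)$ on $\Gamma$. Integrating $\cD_s\le\delta$ along vertical lines gives $1-|s(x+iy)|\ge\mathrm{const}\cdot y^\delta$ for $x\in F$, $y\le y_0$. By \eqref{cone} and the Schwarz--Pick lemma, such a bound holds on all of $\Gamma$. Since $\delta<1$, (i) follows.

The Weyl disk of the matrix $V_z\cA(z,t)$ has radius $e^{-2N_t(z)}$. It is the image of the Weyl disk of $\cA(z,t)$ under an automorphism independent of $t$. So $N_t(z)$ increases to $\infty$ with $t$, locally uniformly in $z$ by Dini's theorem. This gives (ii).

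Let $z_n=x_n+iy_n\in\Gamma$ satisfy $N_{t_n}(z_n)=N$, so that $y_n\to0$. Define $s_n$ by
\[
(s_n(\zeta),1)V_{z_n}\simeq(s(x_n+y_n\zeta),1).
\]
Then $s_n(i)=0$, and $V_{z_n}\cA(x_n+y_n\zeta,t_n)$ is, up to gauge, the matrix that Lemma~\ref{arov} assigns to $s_n$. Since $(1,1)V_{z_n}\simeq(1,1)$, we have
\[
1-\tau_n(z_n)^2=\rho_N[s_n].
\]
By \eqref{cone} and uniform density, every real number is a limit of points of the sets $(G-x_n)/y_n$. So every subsequential limit $s_\infty$ of $s_n$ satisfies $\cD_{s_\infty}\le\delta$ in all of $\C_+$. Lemmas~\ref{arov} and~\ref{model} give $\limsup\rho_N[s_n]\le\frac e2\delta+K\delta^2\log^2\frac1\delta$, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Combine Theorem~\ref{quant} with Proposition~\ref{compare}(c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ap}]
Here $\sigma_+=s$ is not a unimodular constant, so $\sigma_+\sigma_-\not\equiv1$. By Theorem~\ref{main}(b), $|s(x+i0)|<1$ for a.e.\ $x$ with $\fd(x)<\infty$. Almost all such $x$ therefore lie in $\Sigma_{\rm ac}$, where $\fd=2$. Now apply Theorem~\ref{main}(a).
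\end{proof}

\begin{proof}[Proof of Corollary~\ref{jacobi}]
After a constant conjugation, the Jacobi transfer matrices form a system whose spectral measure is a multiple of $\mu$. The pair \eqref{ab} at site $n$ consists of the Cayley transforms of the Weyl functions $m_\pm(n,\cdot)$ of \cite{Rem11}. Both $m_+(n,\cdot)$ and $-1/(\alpha_n^2m_-(n,\cdot))$ are Borel transforms of probability measures on a fixed compact interval. If $\alpha_n\to0$ along a subsequence, we get a right limit with $\sigma_-\equiv1$ and $\sigma_+$ nonconstant. Then $R=1$ a.e., contrary to Theorem~\ref{main}(b). This proves (a).

In (b), every limit of shifts of the coefficients is therefore a two-sided Jacobi matrix with positive off-diagonal entries. Its spectrum lies in $[-2,2]$, and it is reflectionless there by Theorem~\ref{main}(a). Only the free matrix has these properties; see \cite{Rem11}.
\end{proof}

\section{Sparse canonical systems}\label{ssparse}

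\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\rho_k\in(0,1)$ be a convergent sequence, and let $\Delta(\rho_k)<\delta_k<1$. Given lengths $\ell_k\to\infty$, concatenate the free systems $\diag(e^{-izt/2},e^{izt/2})$, $0\le t\le\ell_k$, inserting after the $k$th one the factor
\[
\frac1{\sqrt{1-\rho_k^2}}\begin{pmatrix}1&-\rho_k\\-\rho_k&1\end{pmatrix}\in\SU .
\]
In the gauge $\cA(0,t)=I$ this is a canonical system with piecewise constant coefficients. Write $y=\Im z$. The Weyl disk at the end of the $k$th free piece is the image of $\{|w|\le e^{-\ell_ky}\}$ under an analytic self-map of the disk, so the limit point case holds. The Schur functions $s_k$ at the left ends of the free pieces satisfy
\[
s=s_1,\qquad s_k=e^{i\ell_kz}\,\frac{\rho_k+s_{k+1}}{1+\rho_ks_{k+1}},\qquad|s_k|\le e^{-\ell_ky}.
\]
At the right end of the $k$th free piece, $a=(\rho_k+s_{k+1})/(1+\rho_ks_{k+1})$ and $|b|\le e^{-\ell_ky}$. So $(\lim\rho_k,0)$ is a right limit, with $R\equiv\lim\rho_k$.

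Differentiating the recursion gives $\cD_{s_k}\le\theta_k+\cD_{s_{k+1}}$, where
\[
\theta_k=\frac{2y\ell_k|s_k|}{1-|s_k|^2}\le\frac{y\ell_k}{\sinh(y\ell_k)} .
\]
Since $s_k\to0$ locally uniformly, $\cD_s\le\sum_k\theta_k$. Choose decreasing $\epsilon_k\in(0,\frac12]$ with
\[
\Delta\Big(\frac{\rho_k+\epsilon_k}{1+\rho_k\epsilon_k}\Big)+2\epsilon_k\le\delta_k .
\]
If $|s_{k+1}(z)|\le\frac12$, then $|s_1(z)|,\dots,|s_k(z)|\le q_k$, where $q_k<1$ depends only on $\rho_1,\dots,\rho_k$.

Take $\ell_1=1$. Given $\ell_1,\dots,\ell_{k-1}$, choose $y_{k-1}>0$, at most half of the preceding $y$, so small that
\[
\frac{2y_{k-1}(\ell_1+\dots+\ell_{k-1})}{1-q_k^2}\le\epsilon_k .
\]
Then choose $\ell_k\ge k$ so large that $e^{-y\ell_k}$ and $y\ell_k/\sinh(y\ell_k)$ are both at most $2^{-k}\epsilon_{k-1}$ for $y\ge y_{k-1}$. For $y_k\le y\le y_{k-1}$ we then have $|s_{k+1}|\le\epsilon_k$, and hence $\theta_k\le\delta_k-2\epsilon_k$. Each of the sums $\sum_{m<k}\theta_m$ and $\sum_{m>k}\theta_m$ is at most $\epsilon_k$. Thus
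\begin{equation}\label{layers}
\cD_s(x+iy)\le\delta_k,\qquad x\in\R,\quad y_k\le y\le y_{k-1},\quad k\ge2 .
\end{equation}

For (a), take $\rho_k=\rho$ and $\delta_k\downarrow\Delta(\rho)$.

For (b), take $\rho_k\to1$ and $\delta_k$ increasing, and put $r_k=2y_k/\sqrt{1-\delta_k}$. We may choose each $y_{k-1}$ so small that, in addition, $r_k\downarrow0$ and $\Psi\ge68(1-\delta_k)^{-2}$ on $(0,r_{k-1}]$. If $r_k\le r\le r_{k-1}$, then $y=r\sqrt{1-\delta_k}/2$ lies in $[y_k,y_{k-1}]$. By \eqref{layers} and Proposition~\ref{compare}(a), $0<\mu(x;2r)\le\Psi(r)\mu(x;r)$ for all $x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ach16} K. R. Acharya, \emph{Remling's theorem on canonical systems}, J. Math. Phys. \textbf{57} (2016); arXiv:1212.3389.

\bibitem{Ach26} K. R. Acharya, \emph{Remling's theorem for vector-valued discrete Schr\"odinger operators}, arXiv:2603.00299.

\bibitem{AAN} A. B. Aleksandrov, J. M. Anderson, A. Nicolau, \emph{Inner functions, Bloch spaces and symmetric measures}, Proc. London Math. Soc. \textbf{79} (1999).

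\bibitem{BLY} R. Bessonov, M. Luki\'c, P. Yuditskii, \emph{Reflectionless canonical systems, I. Arov gauge and right limits}, Integral Equations Operator Theory \textbf{94} (2022). Statement numbers refer to arXiv:2011.05261.

\bibitem{dB} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.

\bibitem{BP} S. V. Breimesser, D. B. Pearson, \emph{Geometrical aspects of spectral theory and value distribution for Herglotz functions}, Math. Phys. Anal. Geom. \textbf{6} (2003).

\bibitem{CF} S. L. Carvalho, D. C. P. Freitas, \emph{The oracle theorem for matrix-valued Jacobi operators}, arXiv:2607.03507.

\bibitem{Den} S. A. Denisov, \emph{On Rakhmanov's theorem for Jacobi matrices}, Proc. Amer. Math. Soc. \textbf{132} (2004).

\bibitem{Dom} J. Dombrowski, \emph{Quasitriangular matrices}, Proc. Amer. Math. Soc. \textbf{69} (1978).

\bibitem{ELS} B. Eichinger, M. Luki\'c, B. Simanek, \emph{An approach to universality using Weyl $m$-functions}, arXiv:2108.01629.

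\bibitem{ELW} B. Eichinger, M. Luki\'c, H. Woracek, \emph{Necessary and sufficient conditions for universality limits}, arXiv:2409.18045.

\bibitem{LS} Y. Last, B. Simon, \emph{Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators}, Invent. Math. \textbf{135} (1999).

\bibitem{MT} G. Mastroianni, V. Totik, \emph{Uniform spacing of zeros of orthogonal polynomials}, Constr. Approx. \textbf{32} (2010).

\bibitem{Pea} D. B. Pearson, \emph{Singular continuous measures in scattering theory}, Comm. Math. Phys. \textbf{60} (1978).

\bibitem{Pot} V. P. Potapov, \emph{The multiplicative structure of $J$-contractive matrix functions}, Amer. Math. Soc. Transl. (2) \textbf{15} (1960).

\bibitem{Rem11} C. Remling, \emph{The absolutely continuous spectrum of Jacobi matrices}, Ann. of Math. \textbf{174} (2011).

\bibitem{Rem15} C. Remling, \emph{Generalized reflection coefficients}, Comm. Math. Phys. \textbf{337} (2015); arXiv:1406.1481.

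\bibitem{Rem18} C. Remling, \emph{Spectral Theory of Canonical Systems}, De Gruyter, 2018.

\end{thebibliography}

\end{document}
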